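\documentclass{amsart}
\usepackage{amssymb, amsmath, bm}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\be}{\bm e}

\begin{document}

\title{Tight universal quadratic forms and kissing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E12, 11E20, 11H55; Secondary 52C17}

\keywords{Tight universal quadratic forms, kissing numbers}

\begin{abstract}
Let $t(n)$ be the least rank of a positive definite integral quadratic form whose nonzero values are exactly the integers $n,n+1,n+2,\dots$. Kim and Oh showed that $\log_2(n+4)\le t(n)=O(\sqrt n)$. We prove that, as $n\to\infty$,
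$$
2.49\log_2 n<t(n)\le \left(\tfrac14+o(1)\right)(\log n)^2 .
$$
Our main tool converts any real lattice of rank $k$ with kissing number at least $n^{1+\varepsilon}$ into such a form of rank $k+O((\log\log n)^3)$. It follows that a lower bound $t(n)\ge c\log_2n$ forces all lattice kissing numbers in rank $k$ to be at most $2^{k/c+o(k)}$, and that the growth exponent of $t(n)$ is determined by the geometry of real lattices alone. If the form is allowed to miss the integers below $rn$ for a fixed $r>1$, we show that the least rank has exact order $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(x_1,\dots,x_k)=\sum_{i,j}f_{ij}x_ix_j$ be a positive definite quadratic form with $f_{ij}=f_{ji}\in\z$, and let $Q(f)$ be the set of its nonzero values on $\z^k$. Put $\mathcal T(n)=\{n,n+1,n+2,\dots\}$. Kim and Oh \cite{ko} call $f$ {\it tight $\mathcal T(n)$-universal} if $Q(f)=\mathcal T(n)$, and they write $t(n)$ for the least rank of such a form. They classified the diagonal forms with this property, and proved that
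\begin{equation}\label{old}
\log_2(n+4)\le t(n)\le \tfrac32\sqrt n+7 .
\end{equation}
Tight universality has since been studied for sums of polygonal numbers (see, for example, \cite{k} and \cite{kk}).

A tight $\mathcal T(n)$-universal form has many vectors whose norms are close to its minimum. For a real number $r\ge1$, let $\tau_k(r)$ be the largest number of nonzero vectors of norm at most $r$ times the minimum, over all positive definite {\it real} lattices of rank $k$. Thus $\tau_k=\tau_k(1)$ is the lattice kissing number. Kabatiansky and Levenshtein proved in \cite{kl} that $\tau_k\le 2^{0.401k+o(k)}$ (see \cite{barg} for references to a recent refinement). In the other direction, Laarhoven and Kominers proved in \cite{lk} that $\tau_k\ge e^{2\sqrt k}$ for every large prime power $k$. A bound of the same shape was found independently by Bennett, Hhan, Li and Stephens-Davidowitz \cite{bhls}. It is an open problem whether $\tau_k$ grows exponentially.

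In this article, we show that having enough nearly minimal vectors is essentially all that is needed for tight universality. The requirements that the form be integral, and that it represent every single integer, cost very little. Precisely, we prove in Section 3 that for all large $n$,
\begin{equation}\label{transfer}
\tau_k\left(1+\tfrac1n\right)\ge n\exp\big((\log n)^{2/3}\big)\quad\Longrightarrow\quad t(n)\le k+O\big((\log\log n)^3\big).
\end{equation}
Conversely, $t(n)\le k$ implies $\tau_k(1+\eta)\ge 2\eta n$ for every $\eta>0$. The arithmetic part of the proof of \eqref{transfer} is carried out in Section 2. In Section 4, we improve both sides of \eqref{old} to
\begin{equation}\label{new}
2.49\log_2 n<t(n)\le \left(\tfrac14+o(1)\right)(\log n)^2
\end{equation}
for large $n$. The exponent of $n$ in \eqref{transfer} is $1+o(1)$, and this makes the lower bound sharp in a relative sense: any constant $c$ that can replace $2.49$ yields $\tau_k\le 2^{k/c+o(k)}$.

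We also consider, for integers $N\ge n$, the least rank $t(n,N)$ of a form $f$ with $\mathcal T(N)\subseteq Q(f)\subseteq\mathcal T(n)$, so that $t(n)=t(n,n)$. We prove in Section 4 that $t(n,\lceil rn\rceil)$ has exact order $\log n$ for every fixed $r>1$, and that
$$
t(n,N)\sim \frac{2\log n}{\log (N/n)}\quad\text{if $N/n\to\infty$ and $N\le n\log n$}.
$$
We do not determine the order of $t(n)$ itself. The natural guess $t(n)=O(\log n)$ is neither proved nor disproved here. Corollaries \ref{corconst} and \ref{corexp} show that it is equivalent to a version of the exponential kissing number problem with exponentially small tolerance.

We use the language of lattices, as in \cite{om}. A {\it real lattice} is a free $\z$-module of finite rank with a positive definite real quadratic form $Q$. The associated bilinear form is $B$, so that $B(\bx,\bx)=Q(\bx)$, and $Q(\bx)$ is called the norm of $\bx$. A {\it $\z$-lattice} is a real lattice on which $B$ takes integer values. The least norm of a nonzero vector of $L$ is $\min(L)$, and the set of these norms is $Q(L)$. Orthogonal sums are written with $\perp$, and $\langle a_1,\dots,a_k\rangle$ is a diagonal lattice. Adjoining a long orthogonal vector shows that $\tau_k(r)$ is nondecreasing in $k$. By the four square theorem, if $\min(L)\ge n$ and $L$ represents $N,N+1,\dots,N+n-1$, then
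\begin{equation}\label{four}
\mathcal T(N)\subseteq Q(L\perp\langle n,n,n,n\rangle)\subseteq\mathcal T(n)
\end{equation}
for a $\z$-lattice $L$ (compare Lemma 3.2 of \cite{ko}). Logarithms without a subscript are natural, and we always write $\ell=\log n$. Implied constants are absolute unless a parameter has been fixed.

\section{$\z$-lattices representing consecutive integers}

In this section, we show how to modify a $\z$-lattice with many short vectors so that it represents all integers in a long interval. The first lemma is the version of Sauer's lemma \cite{sau} for larger alphabets (see \cite{nat} and \cite{hl}). We include its short proof.

\begin{lem}\label{lemshatter}
Let $S$ be a set with $m\ge2$ elements, let $D\ge 0$, and let $Y\subseteq S^k$ satisfy
$$
|Y|>\Phi(k,D):=\sum_{0\le i<D}\binom ki\binom m2^i .
$$
Then there are a set $I$ of $D$ coordinates and two-element sets $S_i\subseteq S$ for $i\in I$ such that the projection of $Y$ to $S^I$ contains $\prod_{i\in I}S_i$.
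\end{lem}

\begin{proof}
We use induction on $k$, the cases $k=0$ and $D=0$ being trivial. Let $Y'$ be the projection of $Y$ to the first $k-1$ coordinates. For a two-element set $P\subseteq S$, put $Y_P=\{\by\in Y':\{\by\}\times P\subseteq Y\}$. Since $j\le 1+\binom j2$ for $j\ge1$, we have $|Y|\le |Y'|+\sum_P|Y_P|$. Moreover,
$$
\Phi(k,D)=\Phi(k-1,D)+\binom m2\Phi(k-1,D-1).
$$
Hence either $|Y'|>\Phi(k-1,D)$, or $|Y_P|>\Phi(k-1,D-1)$ for some $P$. The induction hypothesis finishes the proof in both cases.
\end{proof}

The next lemma will be used for the few integers just above $n$. Its lattice comes from the constant weight codes of Graham and Sloane \cite{gs}, in the manner of \cite{bp}, \cite{bhls} and \cite{lk}. The idea of applying Sauer's lemma to the short vectors of such a lattice goes back to Ajtai \cite{aj}.

\begin{lem}\label{lembottom}
Let $s$ and $N$ be positive integers with $N\ge 36s^2$. There is a $\z$-lattice of rank at most $432s^3$ and minimum $N$ which represents all integers from $N$ to $N+2^s-1$.
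\end{lem}

\begin{proof}
Put $w=6s$ and choose a prime $q$ with $w^3\le q\le 2w^3=432s^3$. Classify the vectors $\by\in\{0,1\}^{\f_q}$ with exactly $w$ nonzero entries by the power sums $\sum_{\alpha\in\f_q} y_\alpha\alpha^j\in\f_q$ for $1\le j\le 3s$. Some class $Y$ satisfies
$$
|Y|\ge \binom qw q^{-3s}\ge \left(\frac q{w^2}\right)^{3s}\ge q^s>\sum_{i<s}\binom qi .
$$
By Lemma \ref{lemshatter}, there are coordinates $\alpha_0,\dots,\alpha_{s-1}$ on which the vectors in $Y$ realize all $2^s$ patterns.

Let $M$ be the group generated by $Y$. The linear form $h(\bv)=\frac1w\sum_\alpha v_\alpha$ is integer valued on $M$. Put $A=\lfloor N/w\rfloor$, so that $0\le N-Aw<w\le A$. We make $M$ a $\z$-lattice by setting
$$
Q(\bv)=A\sum_{\alpha}v_\alpha^2+(N-Aw)h(\bv)^2+\sum_{i=0}^{s-1}2^iv_{\alpha_i}^2 .
$$
The values of $Q$ on $Y$ are exactly $N,\dots,N+2^s-1$.

Let $\bv\in M$ be nonzero. If $h(\bv)\ne0$, then $\sum v_\alpha^2\ge w$, and hence $Q(\bv)\ge N$. Suppose that $h(\bv)=0$. Then $\bv$ is an integer combination of vectors in $Y$ whose coefficients add up to zero. Thus the positive and negative parts of $\bv$ define two disjoint multisets in $\f_q$, of the same size $b\ge1$, whose first $3s$ power sums agree. If $b\le 3s$, then Newton's identities force these multisets to be equal, which is absurd. Therefore $\sum v_\alpha^2\ge 2b\ge w+2$, and $Q(\bv)\ge A(w+2)>N$.
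\end{proof}

Taking $N=n$ and $s=\lceil\log_2n\rceil$, and using \eqref{four}, we obtain the preliminary bound
\begin{equation}\label{crude}
t(n)=O(\ell^3).
\end{equation}

Let $\mathcal S=\{0=\sigma_0<\sigma_1<\cdots\}$ be the set of sums of two squares. Hooley proved in \cite{ho} that for each fixed $\gamma$ with $0\le\gamma<5/3$,
\begin{equation}\label{hooley}
\sum_{\sigma_{j+1}\le x}(\sigma_{j+1}-\sigma_j)^{\gamma}=O\big(x(\log x)^{(\gamma-1)/2}\big).
\end{equation}
For the rest of this section, we put
$$
T=2^{\lceil\sqrt\ell\rceil}\quad\text{and}\quad D=\lfloor \ell^{3/5}\rfloor .
$$
The proof of the following lemma uses the familiar device of squaring the density of an uncovered set by a well chosen translation (see, for example, \cite{adm}).

\begin{lem}\label{lemcover}
Let $n$ be sufficiently large. Let $\mathcal S\cap[0,n]=V\cup F$ be a partition such that
$$
\sum_{\sigma\in F}\frac1{\sigma+1}\le T^{-5}.
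$$
Then there are nonnegative integers $c_1,\dots,c_D$ such that every integer in $[0,n]$ is of the form $\sigma+\sum_i e_ic_i$ with $\sigma\in V$ and $e_i\in\{0,1\}$.
\end{lem}

\begin{proof}
We choose the weights $c_i$ one after another. At each moment, $E$ denotes the set of integers in $[0,n]$ which are not of the required form with the weights chosen so far. Note that $E$ can only shrink.

Put $W=T^3$, and begin with the weights $1,2,4,\dots,W/2$. Since $0\in V$, we now have $E\cap[0,W)=\emptyset$. We claim that
\begin{equation}\label{sparse}
|E\cap[0,H)|\le \frac H{2T}\quad\text{for every integer $H\ge W$}.
\end{equation}
We may assume that $H\le n+1$. For $m\in E\cap[0,H)$, let $\sigma_j\le m<\sigma_{j+1}$. Then either $\sigma_j\in F$ and $m-\sigma_j<W$, or $\sigma_{j+1}-\sigma_j>W$. The first case accounts for at most $W|F\cap[0,H)|\le HT^{-2}$ integers $m$. As $\mathcal S$ contains all powers of $2$, we have $\sigma_{j+1}\le 2H$. By \eqref{hooley} with $\gamma=3/2$, the second case therefore accounts for $O(H\ell^{1/4}T^{-3/2})$ integers. This proves \eqref{sparse} for large $n$.

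Suppose that $E\cap[0,U)=\emptyset$ for an integer $U$ with $W\le U\le n$. Put $E_0=E\cap[0,TU)$, so that $|E_0|/U\le 1/2$ by \eqref{sparse}. If we adjoin a weight $c$ with $1\le c\le U$, then $m\in E_0$ remains in $E$ only if $m-c\in E_0$. There are at most $|E_0|^2$ such pairs $(m,c)$. Hence a suitable $c$ replaces the ratio $|E_0|/U$ by at most its square. After $O(\log\ell)$ such steps the ratio is less than $1/U$, that is, $E\cap[0,TU)=\emptyset$.

We apply this to $U=W,TW,T^2W,\dots$ in turn. After $O(\sqrt\ell)$ rounds $E$ is empty. We have used $O(\sqrt\ell\log\ell)$ weights, which is fewer than $D$, and we set the remaining weights equal to zero.
\end{proof}

\begin{prop}\label{propmain}
Let $n$ be sufficiently large, and let $k$ and $N$ be positive integers with $k\le\ell^4$ and $n\le N\le n\ell$. Let $M$ be a $\z$-lattice with $\min(M)\ge n$ whose underlying group is a subgroup of $\z^k$. Let $X$ be a set of at least $n\exp(\frac12\ell^{2/3})$ nonzero vectors in $M\cap[-\ell^5,\ell^5]^k$. Assume that one of the following holds:
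\begin{enumerate}
\item $Q(\bx)=N$ for all $\bx\in X$;
\item $Q(\bx)\le N-n/\ell$ for all $\bx\in X$.
\end{enumerate}
Then $t(n,N)\le k+9$.
\end{prop}

\begin{proof}
We first find $2^D$ large subsets of $X$ that are mapped to the vertices of a cube by integer valued linear forms. Put $S=\z\cap[-\ell^5,\ell^5]$. After permuting the coordinates, there is an integer $a\neq0$ such that $X'=\{\bx\in X:x_1=a\}$ has at least $|X|/(k|S|)$ elements. By a {\it fiber} we mean a subset of $X'$ obtained by prescribing the values of some $D$ coordinates. There are at most $\Delta=(k|S|)^D$ fibers. Remove from $X'$ every vector that lies in a fiber of size less than $|X'|/(2\Delta)$, and call the remaining set $Y$. Since
$$
(k|S|^2)^D=\exp\big(O(\ell^{3/5}\log\ell)\big),
$$
we have $|Y|\ge|X'|/2>(k|S|^2)^D\ge\Phi(k,D)$. Let $I$ and $S_i=\{a_i,b_i\}$ be given by Lemma \ref{lemshatter}, and define linear forms
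$$
\beta_i(\bx)=\frac{x_i-a_ix_1/a}{b_i-a_i}\qquad(i\in I).
$$
For each $\be\in\{0,1\}^I$, the set
$$
X_{\be}=\{\bx\in X':\beta_i(\bx)=e_i\text{ for all }i\in I\}
$$
is a fiber which meets $Y$. Therefore
\begin{equation}\label{fiber}
|X_{\be}|\ge\frac{|X'|}{2\Delta}\ge n\exp\big(\tfrac13\ell^{2/3}\big).
\end{equation}
Let $M'$ be the sublattice of $M$ generated by all the sets $X_{\be}$. Each $\beta_i$ is integer valued on $M'$.

Next, we adjoin $d$ variables, where $d=2$ in case (1) and $d=5$ in case (2). Choose a prime $p$ with $4\sqrt{n\ell}\le p\le 8\sqrt{n\ell}$. For $\bx\in X$ and $\sigma\in\mathcal S\cap[0,n]$, let $R(\bx,\sigma)\subseteq\f_p^d$ be the set of residues of the solutions $\bu\in\z^d$ of
\begin{equation}\label{squares}
u_1^2+\dots+u_d^2=N+\sigma-Q(\bx).
\end{equation}
We claim that
\begin{equation}\label{prob}
p^{-d}\,|R(\bx,\sigma)|\ge \frac1{n\ell^5}.
\end{equation}
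In case (1), this holds because $R(\bx,\sigma)$ is nonempty. In case (2), the right hand side of \eqref{squares} lies in $[n/\ell,2n\ell]$. Hence $|u_j|<p/2$, and distinct solutions have distinct residues. It is classical that every positive integer $m$ has $\gg m^{3/2}$ representations as a sum of five squares. Thus the left hand side of \eqref{prob} is $\gg (n/\ell)^{3/2}(n\ell)^{-5/2}=1/(n\ell^4)$, and the claim follows.

Let $\varphi:\z^k\to\f_p^d$ be a uniformly random homomorphism. Any two distinct vectors in $X'$ are linearly independent modulo $p$, because they have the same nonzero first coordinate and $p>2\ell^5$. Hence the values $\varphi(\bx)$ for $\bx\in X'$ are uniformly distributed and pairwise independent. Fix $\be$ and $\sigma$, and let $Z$ be the number of $\bx\in X_{\be}$ with $\varphi(\bx)\in R(\bx,\sigma)$. The variance of $Z$ is at most its mean. By Chebyshev's inequality, \eqref{fiber} and \eqref{prob}, the probability that $Z=0$ is at most $\ell^5\exp(-\frac13\ell^{2/3})$.

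Let $F$ be the set of all $\sigma\in\mathcal S\cap[0,n]$ for which $Z=0$ for at least one $\be$. The expected value of $\sum_{\sigma\in F}1/(\sigma+1)$ is at most
$$
2^D\ell^5\exp\big(-\tfrac13\ell^{2/3}\big)(\ell+2)\le T^{-5}.
$$
Fix $\varphi$ for which this sum is at most $T^{-5}$. Put $V=(\mathcal S\cap[0,n])\setminus F$, and let $c_i$ for $i\in I$ be the $D$ weights given by Lemma \ref{lemcover}.

Finally, consider the $\z$-lattice
$$
L=\{(\bx,\bu)\in M'\oplus\z^d:\bu\equiv\varphi(\bx) \pmod p\}
$$
with the quadratic form
$$
Q(\bx,\bu)=Q(\bx)+\sum_{i\in I}c_i\beta_i(\bx)^2+u_1^2+\dots+u_d^2 .
$$
If $\bx\ne0$, this value is at least $\min(M)\ge n$. If $\bx=0$ and $\bu\neq0$, it is at least $p^2\ge n$. Thus $\min(L)\ge n$. For every $\sigma\in V$ and every $\be$, there is a vector $(\bx,\bu)\in L$ with $\bx\in X_{\be}$ which satisfies \eqref{squares}. Its norm is $N+\sigma+\sum_i e_ic_i$. By Lemma \ref{lemcover}, the lattice $L$ represents all integers from $N$ to $N+n$. Since its rank is at most $k+5$, the proposition follows from \eqref{four}.
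\end{proof}

\section{Tight $\mathcal T(n)$-universal $\z$-lattices and kissing numbers}

In this section, we pass from real lattices to $\z$-lattices and compare $t(n)$ with $\tau_k(r)$. We use Banaszczyk's transference theorem \cite[Theorem 2.1]{ban}: if $\Lambda$ is a real lattice of rank $k$ and minimum $1$, then its dual lattice contains $k$ linearly independent vectors of norm at most $k^2$.

\begin{lem}\label{lemround}
Let $\Lambda$ be a real lattice of rank $k$ and minimum $1$, and let $n$ be a positive integer. One can identify $\Lambda$ with a subgroup of $\z^k$ and find a quadratic form $Q_0$ on $\z^k$ with integer Gram matrix so that, for all $\bx\in\Lambda$,
$$
\max_i x_i^2\le k^2Q(\bx)\quad\text{and}\quad nQ(\bx)\le Q_0(\bx)\le(n+2k^4)Q(\bx).
$$
\end{lem}

\begin{proof}
Let $\bm\xi_1,\dots,\bm\xi_k$ be dual vectors as above, and put $x_i=B(\bx,\bm\xi_i)$. The first inequality is the Cauchy--Schwarz inequality. Let $G$ be the real symmetric matrix of $nQ$ in these coordinates. Choose a symmetric matrix $E$ with entries in $[-\frac12,\frac12]$ such that $G+E$ is integral, and let $Q_0$ have the matrix $G+E+kI_k$. The eigenvalues of $E$ lie in $[-k/2,k/2]$, and hence
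$$
0\le Q_0(\bx)-nQ(\bx)\le 2k\sum_ix_i^2\le 2k^4Q(\bx).
$$
This proves the lemma.
\end{proof}

\begin{thm}\label{thmtransfer}
There is an absolute constant $C$ such that the following hold for all sufficiently large $n$ and all $k$:
\begin{enumerate}
\item if $t(n)\le k$, then $\tau_k(1+\eta)\ge2\eta n$ for every $\eta>0$;
\item if $\tau_k(1+\frac1n)\ge n\exp((\log n)^{2/3})$, then $t(n)\le k+C(\log\log n)^3$.
\end{enumerate}
\end{thm}

\begin{proof}
A tight $\mathcal T(n)$-universal $\z$-lattice has minimum $n$, and it has a pair of vectors of norm $m$ for each integer $m$ in $[n,n+\eta n]$. This gives (1).

For (2), we may assume that $k\le\ell^4$ by \eqref{crude}. Let $\Lambda$ be a real lattice of rank $k$ and minimum $1$ which has at least $n\exp(\ell^{2/3})$ nonzero vectors of norm at most $1+1/n$. Apply Lemma \ref{lemround}, and let $M$ be the group $\Lambda$ equipped with $Q_0$. Then $\min(M)\ge n$. Each of the vectors above has coordinates of absolute value at most $2k\le\ell^5$, and satisfies
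$$
n\le Q_0(\bx)\le (n+2k^4)\left(1+\tfrac1n\right)\le n+5k^4 .
$$
Hence at least $n\exp(\frac12\ell^{2/3})$ of them have the same value $Q_0(\bx)=N\le n+5k^4$. By case (1) of Proposition \ref{propmain}, there is a $\z$-lattice $L_1$ of rank at most $k+9$ with $\mathcal T(N)\subseteq Q(L_1)\subseteq\mathcal T(n)$.

Put $s=\lceil\log_2(5k^4)\rceil=O(\log\ell)$. By Lemma \ref{lembottom}, there is a $\z$-lattice $L_2$ of rank at most $432s^3$ and minimum $n$ which represents all integers in $[n,N)$. Then $L_1\perp L_2$ is tight $\mathcal T(n)$-universal, and its rank is at most $k+9+432s^3$.
\end{proof}

\begin{cor}\label{corconst}
We have
$$
\limsup_{k\to\infty}\frac{\log\tau_k}k\ \le\ \limsup_{n\to\infty}\frac{\log n}{t(n)}\ \le\ \inf_{r>1}\,\limsup_{k\to\infty}\frac{\log\tau_k(r)}k .
$$
In particular, if $c>0$ and $t(n)\ge c\log_2n$ for all large $n$, then $\tau_k\le2^{k/c+o(k)}$.
\end{cor}

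\begin{proof}
Suppose that $0<a<b$ and that $\tau_k\ge e^{bk}$ for infinitely many $k$. For these $k$, put $n=\lfloor e^{ak}\rfloor$. Theorem \ref{thmtransfer}(2) gives $t(n)\le k+o(k)$, so the middle term is at least $a$. This proves the first inequality. The second follows from Theorem \ref{thmtransfer}(1) with $k=t(n)$ and $\eta=r-1$, because $t(n)\to\infty$ by \eqref{old}.
\end{proof}

\begin{cor}\label{corexp}
For a fixed real number $\alpha$ with $0<\alpha\le1$, the following are equivalent:
\begin{enumerate}
\item $t(n)=O((\log n)^{1/\alpha})$;
\item there is a $c>0$ such that $\tau_k(1+e^{-ck^\alpha})\ge e^{ck^\alpha}$ for all large $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). For a sufficiently small constant $c>0$ and all large $k$, the integer $n=\lceil e^{2ck^\alpha}\rceil$ satisfies $t(n)\le k$. Then (2) follows from Theorem \ref{thmtransfer}(1) with $\eta=e^{-ck^\alpha}$. Conversely, assume (2), and put $k=\lceil(2\ell/c)^{1/\alpha}\rceil$. Then $\tau_k(1+1/n)\ge n^2$ for large $n$, and Theorem \ref{thmtransfer}(2) gives (1).
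\end{proof}

\section{Lower and upper bounds for $t(n)$ and $t(n,N)$}

In this section, we prove the unconditional bounds stated in the introduction. Let $A(k,\theta)$ be the largest number of unit vectors in $\mathbb R^k$ whose mutual angles are at least $\theta$. The theorem of Kabatiansky and Levenshtein \cite{kl} (see also Chapters 1 and 9 of \cite{cs}) implies that, for fixed $\theta$ with $0<\theta\le\pi/3$,
\begin{equation}\label{KL}
\limsup_{k\to\infty}\frac{\log_2A(k,\theta)}k\le-\frac12\log_2(1-\cos\theta)-0.099 .
\end{equation}

\begin{thm}\label{thmlower}
For every fixed real number $r\ge1$, we have
$$
t(n,\lceil rn\rceil)\ge\left(\frac2{\log_2r+0.802}-o(1)\right)\log_2n .
$$
In particular, $t(n)>2.49\log_2n$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
Put $N=\lceil rn\rceil$, and let $L$ be a $\z$-lattice of rank $k=t(n,N)$ with $\mathcal T(N)\subseteq Q(L)\subseteq\mathcal T(n)$. Fix $\eta$ with $0<\eta<1/3$, and choose one vector of norm $m$ in $L$ for each integer $m$ in $[N,N+\eta n]$. If $\bx$ and $\by$ are two of these vectors, then $Q(\bx-\by)\ge n$. For large $n$, it follows that
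$$
\frac{B(\bx,\by)}{\sqrt{Q(\bx)Q(\by)}}\le\frac{2N+2\eta n-n}{2N}\le1-\frac{1-3\eta}{2r}=:\cos\theta ,
$$
where $0<\theta<\pi/3$. Thus $A(k,\theta)\ge\eta n$. In particular $k\to\infty$, and \eqref{KL} gives
$$
\log_2n\le\left(\frac12\log_2\frac r{1-3\eta}+0.401+o(1)\right)k .
$$
The theorem follows on letting $\eta$ tend to $0$, since $2/0.802>2.49$.
\end{proof}

\begin{rmk}
{\rm Any improvement of \eqref{KL} for angles near $\pi/3$, such as the one mentioned in \cite{barg}, can be inserted in this proof. Conversely, by Corollary \ref{corconst}, every lower bound for $t(n)/\log n$ is an upper bound for the lattice kissing exponent. In particular, one cannot prove that $t(n)/\log n\to\infty$ without proving that $\tau_k=2^{o(k)}$.}
\end{rmk}

\begin{thm}\label{thmupper}
As $n\to\infty$, we have $t(n)\le\left(\frac14+o(1)\right)(\log n)^2$.
\end{thm}

\begin{proof}
Let $k$ be the least prime with $2\sqrt k\ge\ell+\ell^{2/3}$. By the prime number theorem, $k=(\frac14+o(1))\ell^2$. By Theorem 1.1 of \cite{lk}, we have $\tau_k\ge e^{2\sqrt k}\ge n\exp(\ell^{2/3})$ for large $n$. Now apply Theorem \ref{thmtransfer}(2).
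\end{proof}

When $r>1$, lattices with exponentially many vectors of norm at most $r$ times the minimum are easy to find. The following lemma is a standard sparsification argument.

\begin{lem}\label{lemhermite}
For all $k\ge2$ and $r\ge1$, we have $\tau_k(r)\ge r^{k/2}$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a real lattice of rank $k$ and minimum $1$ which attains Hermite's constant. Let $2m$ be the number of its primitive vectors of norm at most $r$, and choose a prime $p$ with $m<p\le2m$. A random homomorphism $\Lambda\to\f_p$ vanishes on a given pair $\pm\bx$ of primitive vectors with probability $1/p$. Hence some homomorphism vanishes on none of these $m$ pairs. Its kernel $\Lambda'$ has index $p$, and every vector of norm at most $r$ in $\Lambda'$ lies in $p\Lambda$. By the choice of $\Lambda$, we obtain
$$
\min\{r,p^2\}\le\min(\Lambda')\le p^{2/k}.
$$
As $k\ge2$, this gives $r^{k/2}\le p\le 2m$.
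\end{proof}

\begin{thm}\label{thmalmost}
As $n\to\infty$, uniformly for integers $N$ with $1+(\log n)^{-1/2}\le N/n\le\log n$, we have
$$
\frac{2\log n}{\log(18N/n)}\le t(n,N)\le(2+o(1))\frac{\log n}{\log(N/n)} .
$$
In particular, $t(n,\lceil rn\rceil)$ has exact order $\log n$ for every fixed $r>1$, and the two bounds are asymptotically equal if $N/n\to\infty$.
\end{thm}

\begin{proof}
Put $r=N/n$. A $\z$-lattice of rank $k$ which represents $\mathcal T(N)$ has at least $n$ vectors of norm at most $2N$. If its minimum is at least $n$, then the open balls of radius $\sqrt n/2$ around them are disjoint. Comparing volumes, we get $n\le(2\sqrt{2r}+1)^k\le(18r)^{k/2}$. This is the lower bound.

For the upper bound, put
$$
\rho=r-\frac2\ell\quad\text{and}\quad k=\left\lceil\frac{2(\ell+\ell^{2/3})}{\log\rho}\right\rceil .
$$
In the given range, $\log\rho=(1+o(1))\log r$, $k\to\infty$, and $k\le\ell^2$ for large $n$. By Lemma \ref{lemhermite}, some real lattice of rank $k$ and minimum $1$ has at least $n\exp(\ell^{2/3})$ nonzero vectors of norm at most $\rho$. Apply Lemma \ref{lemround}. These vectors then have coordinates of absolute value at most $k\sqrt\ell\le\ell^5$, and they satisfy
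$$
Q_0(\bx)\le(n+2k^4)\rho\le N-\frac{2n}\ell+2\ell^9\le N-\frac n\ell .
$$
Case (2) of Proposition \ref{propmain} gives $t(n,N)\le k+9=(2+o(1))\ell/\log r$, as required.
\end{proof}

\end{document}
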